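\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\hrc}{\textsc{hrc}}
\newcommand{\nf}{\textsc{near-feasible}}
\newcommand{\NOR}{\textsc{nor}}
\newcommand{\PUR}{\textsc{purify}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{When are couples tractable?\\ A dichotomy for near-feasible stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every instance of the {\sc Hospitals / Residents problem with Couples} (\hrc) has a stable matching once the capacities are changed slightly. Such a near-feasible matching is easy to find for sub-responsive and sub-complete couples, and PPAD-hard to find in general. We determine the complexity of this task for \emph{every} restriction on the types of couples. The classification also covers groups of any bounded size $k$, and markets with several sectors, such as dual markets.

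With one sector, the problem is solvable in polynomial time if all groups treat hospitals as substitutes, or if all groups have diagonally dominant demand. With several sectors, it suffices that a signed or weighted version of one of these conditions holds in each strong component of a digraph on the sectors. In these cases a single algorithm finds a stable matching after changing each capacity by at most $k$. In every other case the problem is PPAD-complete, even if each capacity may change by $n^{1-\varepsilon}$, where $n$ is the number of doctors.

For one sector and couples who never ask for two posts at the same hospital, the same criterion determines when \hrc\ can be solved efficiently with no change to the capacities.
\end{abstract}

\section{Introduction}
\subsection{Background}
In the {\sc Hospitals / Residents problem}, doctors and hospitals rank one another, and the algorithm of Gale and Shapley \cite{GS62} always finds a stable matching. Residency schemes also allow two doctors to submit a joint list of pairs of hospitals. In the resulting {\sc Hospitals / Residents problem with Couples} (\hrc), a stable matching may fail to exist \cite{Rot84}, and deciding whether one exists is NP-complete \cite{Ron90}.

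Nguyen and Vohra \cite{NV18} showed that existence is restored by changing each capacity by at most two. Their proof of the existence of these \emph{near-feasible} stable matchings uses Scarf's lemma, and gives no efficient algorithm. Cs\'aji, Manlove, McBride and Trimble \cite{CMMT} found an efficient algorithm for couples whose lists are \emph{sub-responsive} and \emph{sub-complete}. They posed the problem of finding further tractable types of couples and, more broadly, of locating the boundary of tractability for \hrc. Recently Cs\'aji \cite{Cs26} proved that finding a near-feasible stable matching is PPAD-hard in general.

A matching scheme that wants a guarantee on its running time must therefore restrict the lists that couples may submit. This paper determines which restrictions give such a guarantee.

\subsection{Related work}
Klaus and Klijn \cite{KK05} proved existence of stable matchings for weakly responsive couples. Dean, Goemans and Immorlica \cite{DGI06} computed near-feasible solutions for groups that must stay at one hospital. Cs\'aji \cite{Cs25} and Glitzner \cite{Gli26} treated near-feasibility in the {\sc Stable Fixtures} problem. Wu, Xu and Bir\'o \cite{WXB26} improved the bound on the total capacity change in \cite{NV18}. The hardness theorem of \cite{Cs26} holds for every fixed additive allowance, in a subclass of dual markets with at most two pairs per couple. Each of the complexity results among these concerns a particular class of preferences.

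The closest earlier classification is for exact stability in networks of Boolean gates. Mayr and Subramanian \cite{MS92} and Feder \cite{Fed95} identified fan-out as the source of hardness there. Feder showed that networks of \emph{nonexpansive} gates, which can express stable marriage and stable roommates, are tractable. Our damping condition is a weighted, many-unit relative of nonexpansiveness. For exchange markets, Chen, Paparas and Yannakakis \cite{CPY17} derived PPAD-hardness from a general non-monotonicity condition on families of utilities.

We use several known ideas. We describe matchings by cutoffs, as in \cite{AL16}, and preferences by the possible changes in demand, much as in \cite{BK19}. Our two conditions are discrete analogues of gross substitutability and diagonal dominance, the classical conditions for convergence of t\^atonnement \cite{AH71}. The argument for substitutes is deferred acceptance \cite{HM05}, with the change of signs used by Sun and Yang \cite{SY06}. Our reduction, like that of \cite{Cs26}, starts from {\sc Pure-Circuit} \cite{DFHM24} and carries signals by doctors who are displaced from their first choice.

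\subsection{Our contributions}
We consider groups of at most $k$ doctors, so that $k=2$ gives \hrc. Hospitals belong to finitely many \emph{sectors}; ordinary \hrc\ has one sector and a dual market has two. A \emph{domain} is any set of permitted types of group.

Suppose that a hospital becomes willing to take one more member of a group. The group may change its choice, and we call the change in its demand a \emph{move}. With one sector, a domain is
\begin{itemize}
\item \emph{balanced} if no move increases the demand at another hospital;
\item \emph{damped} if in every move the total absolute change at other hospitals is at most the increase at the hospital concerned.
\end{itemize}
With several sectors these conditions acquire signs and weights. They are then imposed separately on the strong components of a digraph that records which sectors influence which.

Our main result is the following dichotomy (Theorems \ref{thm:alg} and \ref{thm:hard}).
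\begin{quote}
\emph{If every component of a domain is balanced or damped, a stable matching can be found in polynomial time after changing each capacity by at most $k$. For every other domain the problem is PPAD-complete, even if capacities may change by $n^{1-\varepsilon}$, or by a small constant fraction.}
\end{quote}
So there is no domain on which a constant change is hard to achieve but a change of, say, $\sqrt n$ is easy, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$. The algorithm outputs a matching that is stable in a strong sense, while hardness holds for a very weak notion. The dichotomy is therefore insensitive to the details of the definition of stability.

The couples of \cite{CMMT} form a proper subclass of the damped couples. For them we also show that no capacity needs to be reduced, and that one additional post per hospital suffices. In dual markets the criterion gives exactly four tractable families. For one sector and couples who never list a pair $(h,h)$, we obtain the same dichotomy with unchanged capacities. We do not classify the exact problem for balanced or damped domains that contain such pairs. Table \ref{tab} gives an overview.

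\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.9cm}||p{5.2cm}|p{5.2cm}|}
\hline
\textbf{Domain} & \textbf{Near-feasible} & \textbf{Exact (couples, one sector)}\\
\hline\hline
Sub-responsive and sub-complete couples & FP, change $0$ or $+1$ [Cor.~\ref{cor:one}]; previously $\pm1$ \cite{CMMT} & NP-hard \cite{CMMT}\\
\hline
Every component balanced or damped & FP, change between $1-k$ and $k$ [Thm.~\ref{thm:alg}] & FP if no pair $(h,h)$ is listed [Thm.~\ref{thm:exact}]\\
\hline
Every other domain & PPAD-complete, even for change $n^{1-\varepsilon}$ [Thm.~\ref{thm:hard}] & PPAD-hard, even if a solution is promised [Thm.~\ref{thm:exacthard}]\\
\hline
\end{tabular}
\caption{The complexity of finding a stable matching, by domain.}
\label{tab}
\end{table}

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the model, defines the two conditions and gives examples. The algorithms are in Section \ref{sec:algs}. Section \ref{sec:hard} proves the matching lower bounds and spells out the classification for couples. Section \ref{sec:conc} lists what remains open.

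\section{Preliminaries}\label{sec:prelim}
\subsection{Notation, terminology and problem models}
An instance has a set $H$ of hospitals and $n$ doctors, who are partitioned into \emph{groups} of size at most $k$. Each hospital $h$ has a capacity $q_h$ and a sector $s(h)$. An \emph{outcome} $p$ for a group gives each member a hospital or the symbol $\emptyset$. We write $d_h(p)$ for the number of members that $p$ places at $h$, and $d(p)$ for the vector of these numbers. Let $\chi_h$ be the unit vector of $h$.

Each group strictly ranks its acceptable outcomes, and prefers all of them to being wholly unmatched. A doctor \emph{applies} to $h$ if some acceptable outcome places her there. Hospital $h$ strictly ranks its $n_h$ applicants, and $m=\sum_h n_h$. A \emph{matching} $M$ gives each group an acceptable outcome or leaves it unmatched, so that the set $M(h)$ of doctors at $h$ has size at most $q_h$. For an applicant $i$ of $h$, put
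\[
\rho_h(i)=q_h-|\{j\in M(h): j\succ_h i\}|.
\]
This is the number of posts at $h$ that are vacant, held by $i$, or held by a doctor worse than $i$.

\begin{definition}
Let $b\ge1$. A matching is \emph{$b$-stable} if no group prefers to its own outcome an outcome in which every member $i$ who is placed at a hospital $h$ has $\rho_h(i)\ge b$.
\end{definition}

The condition becomes weaker as $b$ grows. For \hrc, \emph{stable} refers to the definition of McDermid and Manlove \cite{MM10}, which is also used in \cite{CMMT}. Its cases can be restated as follows. A preferred hospital of a single doctor, or a preferred pair $(h,g)$ with $h\ne g$, blocks exactly if each placed doctor has $\rho\ge1$. A preferred pair $(h,h)$ blocks exactly if the member whom $h$ ranks lower has $\rho_h\ge1$ and the other has $\rho_h\ge2$. This gives:

\begin{obs}\label{obs}
In \hrc, every $1$-stable matching is stable, and every stable matching is $2$-stable. If no couple lists a pair $(h,h)$, then stability and $1$-stability coincide.
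\end{obs}

The \emph{type} of a group consists of its list, the sectors of the hospitals on it, and the order in which each of these hospitals ranks the members who apply to it. Types are taken up to renaming of hospitals. A \emph{domain} $\Gamma$ is a finite or infinite set of types of size at most $k$, over a fixed finite set of sectors. Every domain is assumed to contain all single doctors whose list lies within one sector. A \emph{$\Gamma$-instance} is one in which all groups have types in $\Gamma$. To leave the hospitals' lists entirely unrestricted, one includes each list in $\Gamma$ with all possible orders of the members.

\medskip
\noindent
\begin{tabular}{lp{13cm}}
\emph{Name:} & \nf$(\Gamma)$\\
\emph{Instance:} & A $\Gamma$-instance and an integer \emph{allowance} $r\ge 2k$.\\
\emph{Solution:} & Non-negative integer capacities $q'$ with $|q'_h-q_h|\le r$ for all $h$, and a matching that is $r$-stable under $q'$.
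\end{tabular}
\medskip

This problem is deliberately permissive, as it is the one we prove hard. Our algorithm finds a $1$-stable matching with allowance $k$.

\subsection{Cutoffs and moves}
A \emph{cutoff vector} $z$ has integer entries $0\le z_h\le n_h$. Under $z$, hospital $h$ \emph{admits} its best $z_h$ applicants, and it is \emph{open} if $z_h=n_h$. An outcome is \emph{available} if every member it places is admitted by her hospital. Each group \emph{chooses} its best available outcome, which may be to stay unmatched. Let $M(z)$ be the resulting assignment and $D_h(z)$ the number of doctors it places at $h$. The \emph{excess} of $h$ is $E_h(z)=D_h(z)-q_h$. We call $z$ \emph{$R$-clearing} if $E_h(z)\le R$ for every $h$, and $E_h(z)\ge -R$ for every $h$ that is not open.

\begin{lemma}\label{lem:tostable}
Given $z$, put $q'_h=\max\{q_h,D_h(z)\}$ if $h$ is open, and $q'_h=D_h(z)$ otherwise. Then $M(z)$ is a $1$-stable matching under $q'$. If $z$ is $R$-clearing, then $|q'_h-q_h|\le R$ for all $h$.
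\end{lemma}
\begin{proof}
An outcome that a group prefers to its choice places some member $i$ at a hospital $h$ that does not admit her. Then $h$ is not open, so all its posts are held by doctors better than $i$, and $\rho_h(i)=0$. The bound on $q'$ is immediate.
\end{proof}

\begin{lemma}\label{lem:tocutoff}
Let $M$ be $b$-stable under $q'$. Let $z_h$ be the number of applicants $i$ of $h$ with $\rho_h(i)\ge b$. Then:
\begin{enumerate}
\item[(a)] fewer than $b$ doctors in $M(h)$ are not admitted by $h$;
\item[(b)] if $h$ is not open, then $|M(h)|>q'_h-b$;
\item[(c)] a group whose outcome in $M$ is available under $z$ has the same outcome in $M(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\rho_h$ is non-increasing along the list of $h$, the admitted applicants are exactly those with $\rho_h\ge b$. Let $i$ be the first applicant who is not admitted, if there is one. Exactly $q'_h-\rho_h(i)>q'_h-b$ members of $M(h)$ are better than $i$. This gives (a) and (b). Part (c) is the definition of $b$-stability.
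\end{proof}

The choice of a group depends only on its \emph{level vector} $\ell$, where $\ell_h$ is the number of its members admitted by $h$. Suppose a type chooses $p$ at $\ell$ and $p'$ at $\ell+\chi_h$. We call $\Delta=d(p')-d(p)$ a \emph{move at $h$}. Its entries lie between $-k$ and $k$. In an instance, raising $z_h$ by one admits one more doctor, and so changes $D$ by a move at $h$.

The \emph{influence digraph} of $\Gamma$ has the sectors as vertices. For every move $\Delta$ at a hospital $h$, and every $g\ne h$ with $\Delta_g\ne0$, it has an arc from $s(h)$ to $s(g)$ whose sign is that of $-\Delta_g$. Loops, and parallel arcs of opposite signs, are allowed. A \emph{component} of $\Gamma$ is a strongly connected component $C$ of this digraph. We write $h\in C$ for $s(h)\in C$.

\begin{definition}\label{def:main}
A component $C$ is \emph{balanced} if there are signs $\sigma_s\in\{+1,-1\}$, for $s\in C$, such that every move $\Delta$ at a hospital $h\in C$ satisfies
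\[
\sigma_{s(h)}\,\sigma_{s(g)}\,\Delta_g\le0\qquad\text{for all } g\in C,\ g\neq h.
\]
It is \emph{damped} if there are weights $w_s>0$, for $s\in C$, such that every move $\Delta$ at a hospital $h\in C$ satisfies
\begin{equation}\label{eq:damped}
\sum_{g\in C,\ g\ne h} w_{s(g)}\,|\Delta_g|\ \le\ w_{s(h)}\,\Delta_h .
\end{equation}
\end{definition}

The non-zero moves of a single doctor within one sector are $\chi_h$ and $\chi_h-\chi_g$. They satisfy both conditions for all signs and weights.

For finitely many further types, the conditions can be tested in polynomial time. Indeed, if a move from $p$ to $p'$ at $h$ occurs at all, it occurs at the least $\ell$ for which $p$ is available at $\ell$ and $p'$ is available at $\ell+\chi_h$. So the moves can be listed, and it remains to propagate signs and solve a linear program.

\subsection{Examples of couple types}
With one sector, signs and weights play no role, and we apply the two terms to the domain itself. Let $h_1,\dots,h_4$ be distinct hospitals.
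\begin{enumerate}
\item The list $(h_1,h_1)\succ(h_2,h_3)$ is damped, though it is not sub-complete. Its non-zero moves are $2\chi_{h_1}$, $2\chi_{h_1}-\chi_{h_2}-\chi_{h_3}$ and $\chi_{h_2}+\chi_{h_3}$. The reversed list has the move $\chi_{h_2}+\chi_{h_3}-2\chi_{h_1}$ at $h_2$, so it is neither balanced nor damped.
\item The list $(h_1,h_1)\succ(h_1,h_3)\succ(h_2,h_1)\succ(h_2,h_3)$ is sub-responsive and sub-complete, and is damped. Delete its first pair and let $h_1$ prefer the second member. Then $\chi_{h_3}-\chi_{h_2}$ is a move at $h_1$, and both conditions fail.
\item The list $(h_1,\emptyset)\succ(h_2,h_3)\succ(h_2,\emptyset)\succ(\emptyset,h_3)$ is balanced but not damped. The one-pair list $(h_1,h_2)$ is damped but not balanced. So the union of two tractable domains can be hard.
\item Any list that starts with $(h_1,h_2)\succ(h_3,h_4)$ fails both conditions. This is the list of a couple choosing between two cities.
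\item Groups of any size that must stay at one hospital satisfy both conditions. A group of three with the single outcome $(h_1,h_2,h_3)$ satisfies neither.
\end{enumerate}

\section{Polynomial-time algorithms}\label{sec:algs}
Our algorithm adjusts one cutoff at a time, and leaves a hospital alone while its excess is small. This tolerance forces termination in the damped case: a hospital can reverse direction only after some excess has cancelled against some shortage.

\begin{theorem}\label{thm:alg}
Suppose that every component of $\Gamma$ is balanced or damped. Given a $\Gamma$-instance, one can find in polynomial time capacities $q'$ with
\[
q_h-k+1\le q'_h\le q_h+k\qquad(h\in H)
\]
and a matching that is $1$-stable under $q'$. The algorithm makes $O(m^2)$ unit changes of cutoffs.
\end{theorem}
\begin{proof}
Treat each component as either balanced or damped, and fix its signs or weights. Initially every hospital is open, except that $z_h=0$ if $h$ lies in a balanced component and $\sigma_{s(h)}=-1$. Order the components so that arcs between different components point forwards, and process them in this order. To process $C$, apply the following steps to hospitals $h\in C$, in any order, until neither applies.
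\begin{itemize}
\item If $E_h\ge k+1$, decrease $z_h$ by one.
\item If $E_h\le -k$ and $h$ is not open, increase $z_h$ by one.
\end{itemize}
The first step is possible, since $D_h>0$ implies $z_h>0$. Steps in $C$ do not change the demand in earlier components. So if the algorithm stops, then $E_h\le k$ for all $h$, and $E_h\ge 1-k$ for all $h$ that are not open. Lemma \ref{lem:tostable} then gives the required output.

It remains to count the steps. Since $|\Delta_h|\le k$ for every move,
\begin{equation}\label{eq:after}
E_h\ge1\text{ just after $z_h$ decreases},\qquad E_h\le0\text{ just after $z_h$ increases}.
\end{equation}

\begin{claim}
A balanced component is processed in at most $m$ steps.
\end{claim}
\begin{claimproof}
We show by induction that hospitals of sign $+1$ only decrease their cutoffs and hospitals of sign $-1$ only increase them. A step of this kind at $h$ changes $D$ by $-\sigma_{s(h)}\Delta$, for a move $\Delta$ at $h$. By balance, it does not decrease $\sigma_{s(g)}E_g$ for any other $g\in C$.

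A hospital of sign $+1$ is open until its first step, and from then on has $E_h\ge1$ by (\ref{eq:after}). So it never increases its cutoff. A hospital of sign $-1$ starts with $D_h=0$, and keeps $E_h\le0$ by (\ref{eq:after}). So it never decreases its cutoff. Hence each $h$ makes at most $n_h$ steps.
\end{claimproof}

\begin{claim}\label{cl:damped}
A damped component is processed in $O(m^2)$ steps.
\end{claim}
\begin{claimproof}
Let $w_{\min}$ and $w_{\max}$ be the extreme weights in $C$, and put
\[
\Phi=\sum_{h\in C}w_{s(h)}\,\bigl|E_h-\tfrac12\bigr| .
\]
Say that a hospital \emph{crosses} in a step if its excess passes from one side of $\frac12$ to the other.

Consider a step at $h$ with move $\Delta$. By (\ref{eq:damped}), $\Delta_h\ge0$. By (\ref{eq:after}), $h$ does not cross, so its term falls by exactly $w_{s(h)}\Delta_h$. The term of any other $g\in C$ rises by at most $w_{s(g)}|\Delta_g|$. If $g$ crosses, its term rises by at most $w_{s(g)}(|\Delta_g|-1)$, because $E_g$ first has to travel at least $\frac12$ towards $\frac12$. By (\ref{eq:damped}), the step therefore lowers $\Phi$ by at least $w_{\min}$ times the number of hospitals that cross.

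Since $0\le D_h\le n_h$, all values of $\Phi$ lie in an interval of length $w_{\max}m$. So there are at most $(w_{\max}/w_{\min})\,m$ crossings in total. A hospital must cross between two of its steps that go in opposite directions, and it makes at most $n_h\le m$ successive steps in one direction. The number of steps is thus at most $m+(w_{\max}/w_{\min})\,m^2$. The ratio of weights depends only on $\Gamma$.
\end{claimproof}

Each step requires recomputing the choice of one group, so the running time is polynomial.
\end{proof}

\begin{remark}
Running the algorithm with capacities $q_h+k-1$ gives $q_h\le q'_h\le q_h+2k-1$. So reductions of capacity can always be avoided.
\end{remark}

For the couples of \cite{CMMT} the bound can be improved. Each member of a sub-responsive and sub-complete couple has an individual list, which may end with $\emptyset$. The couple accepts every combination of entries other than $(\emptyset,\emptyset)$, and gains whenever one member moves up her own list.

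\begin{corollary}\label{cor:one}
Suppose there is one sector and every non-zero move at $h$ has the form $\chi_h$, $2\chi_h$ or $\chi_h\pm\chi_g$ with $g\ne h$. Then capacities with $q_h\le q'_h\le q_h+1$, and a $1$-stable matching for them, can be found in polynomial time. This applies to sub-responsive and sub-complete couples.
\end{corollary}
\begin{proof}
Decrease $z_h$ when $E_h\ge2$, and increase it when $E_h\le-1$ and $h$ is not open. Use the potential of Claim \ref{cl:damped} with unit weights. For moves with $\Delta_h\le1$ the analysis is unchanged. A step with move $2\chi_h$ lowers the term of $h$ by at least $1$ and changes no other term. So every step still lowers $\Phi$ by at least the number of crossings, and the bound on the steps follows as before.

In a sub-responsive and sub-complete couple, each member takes her best available entry if both have one. Otherwise the couple is unmatched. Suppose the choice changes when $h$ admits one member. If the couple was matched, her partner stays in place, and the move is $\chi_h$ or $\chi_h-\chi_g$. If it was unmatched, the move is $\chi_h$, $\chi_h+\chi_g$ or $2\chi_h$.
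\end{proof}

We next keep the capacities fixed. Here we use a theorem of Feder \cite{Fed95}. It states that, given oracle access to a map $f:\{0,1\}^m\to\{0,1\}^m$ that does not increase Hamming distances, one can find a fixed point of $f$, or decide that there is none, in time polynomial in $m$.

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be a one-sector domain of single doctors and couples in which no list contains a pair $(h,h)$. If $\Gamma$ is balanced or damped, then one can find a stable matching of a $\Gamma$-instance, or report that none exists, in polynomial time. If $\Gamma$ is balanced, one always exists.
\end{theorem}
\begin{proof}
By Observation \ref{obs}, Lemma \ref{lem:tostable} and Lemma \ref{lem:tocutoff} with $b=1$, the stable matchings are the assignments $M(z)$ with $z$ $0$-clearing. As no pair $(h,h)$ is listed, every move at $h$ has $\Delta_h\le1$.

If $\Gamma$ is balanced, start with all hospitals open and decrease $z_h$ whenever $E_h\ge1$. After such a step $E_h\ge0$, and steps at other hospitals do not lower $E_h$. The process ends at a $0$-clearing vector within $m$ steps.

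If $\Gamma$ is damped, then $\Delta_h\in\{0,1\}$, and (\ref{eq:damped}) gives $\|\chi_h-\Delta\|_1\le1$. Hence $z\mapsto z-E(z)$ does not increase $\ell_1$-distances. The same holds for the map $F$ obtained by truncating each coordinate of the image to $[0,n_h]$. The fixed points of $F$ are exactly the $0$-clearing vectors.

Split $y\in\{0,1\}^m$ into blocks of lengths $n_h$, let $z_h$ count the ones in block $h$, and let $f(y)$ be $F(z)$ written in unary. Then $f$ does not increase Hamming distances, and its fixed points encode those of $F$. Now apply Feder's theorem.
\end{proof}

This covers the type-a couples of \cite{CMMT}. It also covers lists on which both members apply to a common hospital, such as $(h_1,h_2)\succ(h_3,h_1)$ when $h_1$ prefers the first member.

\section{Hardness Results}\label{sec:hard}
Section \ref{sec:member} shows that \nf$(\Gamma)$ is always in PPAD. Section \ref{sec:main} proves it hard whenever Theorem \ref{thm:alg} does not apply. Sections \ref{sec:couples} and \ref{sec:exacthard} give the consequences for couples.

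\subsection{Existence and membership in PPAD}\label{sec:member}
The next lemma follows the approach of Nguyen and Vohra \cite{NV18}, with the rounding method of Beck and Fiala \cite{BF81}. We include a proof because we need it in terms of cutoffs.

\begin{lemma}\label{lem:exist}
Every instance has a $2k$-clearing cutoff vector, and finding one is in PPAD.
\end{lemma}
\begin{proof}
For $x\in\prod_h[0,n_h+1]$ and $\theta\in[0,1)$, put $z_h(x,\theta)=\min\{n_h,\lfloor x_h+\theta\rfloor\}$. Let $\bar D(x)$ be the mean of $D(z(x,\theta))$ for uniform $\theta$. This function is computable in polynomial time, is $2k$-Lipschitz in the $\ell_1$-norm, and satisfies $\bar D_h(x)\le x_h$. So
\[
x_h\mapsto\min\{n_h+1,\ x_h+q_h-\bar D_h(x)\}
\]
is a Lipschitz map of the box to itself. Finding a point $x$ that it shifts by at most $\frac12$ in each coordinate is a total problem in PPAD \cite{Pap94,EY10}. At such a point, every $h$ satisfies either $|\bar D_h(x)-q_h|\le\frac12$, or both $x_h\ge n_h$ and $\bar D_h(x)\le q_h$.

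Let $y_{G,p}$ be the probability that group $G$ chooses $p$. We round these numbers. Suppose $f>0$ of them are fractional. Keep the equation $\sum_p y_{G,p}=1$ for each group with a fractional variable; there are at most $f/2$ such groups. Keep the load $\sum_{G,p}d_h(p)y_{G,p}$ fixed at each hospital where the coefficients of the fractional variables sum to more than $2k$; there are fewer than $f/2$ such hospitals. We have fewer than $f$ equations, so we can change the fractional variables until one more is integral. Once a load is no longer fixed, it changes by at most $2k$ in total. At the end, each group $G$ has an outcome that it chooses under $z(x,\theta_G)$, for some $\theta_G$.

If $x_h\ge n_h$, put $z_h=n_h$. Otherwise, only the applicant in position $\lfloor x_h\rfloor+1$ has a status at $h$ that depends on $\theta$. Put $z_h=z_h(x,\theta_G)$, where $G$ is her group. Under $z$ every group chooses its rounded outcome. As demands and capacities are integers, $z$ is $2k$-clearing.
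\end{proof}

\subsection{Domains that are neither balanced nor damped}\label{sec:main}
\begin{theorem}\label{thm:hard}
If some component of $\Gamma$ is neither balanced nor damped, then \nf$(\Gamma)$ is PPAD-complete. It is hard for every fixed allowance $r\ge2k$. Moreover, there is $\delta>0$ such that, for every $\varepsilon>0$, it is hard on inputs with $r\ge n^{1-\varepsilon}$ and $r\ge\delta q_h$ for all $h$.
\end{theorem}
\begin{proof}
Membership follows from Lemmas \ref{lem:tostable} and \ref{lem:exist}. For hardness we reduce from {\sc Pure-Circuit}, which is PPAD-complete \cite{DFHM24}. An instance consists of nodes and gates, and each node is an output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ subject to the following rules.
\begin{itemize}
\item A \NOR\ gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
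\item A \PUR\ gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
By copying nodes with trees of \PUR\ gates, we may assume that each node is an input of at most one gate.

The plan is to turn every move into a gadget that acts linearly on a signal. Failure of damping will let us amplify the signal, and failure of balance will let us invert it. Let $1\le R<K$ be integers, to be fixed at the end. We analyse the gadgets under an arbitrary $R$-clearing vector. Constants, including those in $O(\cdot)$, never depend on $K$, $R$ or the circuit.

\paragraph{Streams.}
A \emph{stream} is a set of single doctors with a common list. The list consists of a \emph{source} hospital, possibly followed by a second hospital in the same sector. The second hospital \emph{receives} the stream, and ranks received doctors at the top of its list. The \emph{width} of a stream is its size. Its \emph{value} is the number of its doctors not admitted by the source.

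\paragraph{The gadget of a move.}
Let $\Delta$ be a move at $h$, from $p$ at level vector $\ell$ to $p'$ at $\ell+\chi_h$. Create one copy of each hospital of the type concerned. Hospital $h$ receives streams of total width $W$, a constant multiple of $K$, and total value $x$. Create $N=W+2K$ groups of this type.

At each hospital $g$, call a member of a group \emph{upper} if she is admitted at level $\ell_g$. Let $i_t$ be the member of the $t$th group who is newly admitted by $h$ at level $\ell_h+1$. Call all remaining applicants from these groups \emph{lower}. The lists and capacities are
\[
\begin{array}{rll}
g\ne h: & \text{upper}\succ X_g\succ\text{lower}, & q_g=kN+K,\\[3pt]
h: & \text{received}\succ\text{upper}\succ A\succ i_1\succ Y_1\succ\dots\succ i_N\succ Y_N\succ B\succ\text{lower}, & q_h=kN+Nd_h(p)+W+K.
\end{array}
\]
Within a block, the members of each group appear in the order that the type prescribes. The sets $A$ and $B$ consist of $kN$ and $q_h+K$ single doctors who list only $h$. Each $X_g$ is a stream with source $g$ and width $kN+2K$. Each $Y_t$ has $k+1$ doctors, and $X_h=Y_1\cup\dots\cup Y_N$ is a stream with source $h$. Put $\alpha=\Delta_h+k+1\ge1$.

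\begin{claim}\label{cl:gadget}
There are constants $c_g$ and $c_h$ such that $X_g$, for $g\ne h$, and $X_h$ have the values
\[
c_gK-\frac{\Delta_g}{\alpha}\,x+O(R)\qquad\text{and}\qquad c_hK+\frac{k+1}{\alpha}\,x+O(R).
\]
\end{claim}
\begin{claimproof}
Let $g\ne h$. If some upper member is not admitted by $g$, then $g$ is not open and $D_g\le kN<q_g-R$. If all of $X_g$ is admitted, then $D_g>q_g+R$. Both are impossible. So every group is at level $\ell_g$, and $|E_g|\le R$.

Hospital $h$ cannot admit all of $B$. So it admits no lower member, it is not open, and $|E_h|\le R$. If it fails to admit some received doctor or upper member, then $D_h\le W+kN\le q_h-K$, which is impossible. Hence the $t$th group chooses $p'$ if $i_t$ is admitted, and $p$ otherwise.

If $i_1$ is not admitted, then $D_h\le W+Nd_h(p)+kN=q_h-K$. If all of $Y_N$ is admitted, then $D_h\ge Nd_h(p)+kN+N\alpha\ge q_h+K$. Again both are impossible. So if $t$ of the members $i_1,\dots,i_N$ are admitted, then
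\[
D_h=x+kN+Nd_h(p)+t\alpha+O(1),\qquad\text{and hence}\qquad t=\frac{W+K-x}{\alpha}+O(R).
\]
The value of $X_h$ is $(k+1)(N-t)+O(1)$. The value of $X_g$ is
\[
|X_g|-\bigl(D_g-Nd_g(p)-t\Delta_g\bigr)=K+Nd_g(p)+t\Delta_g+O(R).
\]
Substituting for $t$ proves the claim.
\end{claimproof}

\paragraph{Networks.}
Let $C$ be a component that is neither balanced nor damped, and fix $s_0\in C$. For $s\in C$, an \emph{$s$-network} takes input streams in sector $s$ and has output streams in sector $s_0$. Networks are finite trees, defined recursively. Passing on the input unchanged is an $s_0$-network. We may also feed the input to the gadget of a move at a hospital of sector $s$, and feed some of the streams of this gadget to networks of the appropriate sectors. The doctors of unused streams list only their source.

All widths are constant multiples of $K$. By Claim \ref{cl:gadget}, each output of a fixed network has value $cK+\gamma x+O(R)$, where $x$ is the total input value. The \emph{slope} $\gamma$ is the product of the coefficients along the path to that output, and does not depend on the input width. The \emph{gain} of a network is the sum of the absolute values of its slopes. A walk from $s$ to $s_0$ in the influence digraph gives an $s$-network with one output. Its slope is non-zero, and its sign is the product of the signs of the arcs.

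\begin{claim}\label{cl:amp}
There is an $s_0$-network whose slopes sum to at least $4$, and one whose slopes sum to at most $-4$.
\end{claim}
\begin{claimproof}
Let $V_s$ be the supremum of the gains of $s$-networks. As $C$ is strongly connected, $V_s>0$ for all $s\in C$. Suppose that all $V_s$ are finite. For any move $\Delta$ at a hospital $h\in C$, attach nearly optimal networks to the streams of its gadget. This shows that
\[
V_{s(h)}\ \ge\ \frac{1}{\Delta_h+k+1}\Bigl((k+1)V_{s(h)}+\sum_{g\in C,\ g\ne h}|\Delta_g|\,V_{s(g)}\Bigr).
\]
After rearranging, this is (\ref{eq:damped}) with $w=V$, so $C$ is damped, a contradiction. Hence some $V_s$ is infinite. Following a walk from $s_0$ to $s$ shows that $V_{s_0}$ is infinite.

Next suppose that every closed walk through $s_0$ has positive sign. Then all walks from $s_0$ to a given $s\in C$ have the same sign $\sigma_s$, as one sees by appending a fixed walk back to $s_0$. Every arc from $s$ to $s'$ in $C$ then has sign $\sigma_s\sigma_{s'}$, so $C$ is balanced, a contradiction. Hence there is an $s_0$-network with a single output, of slope $-\beta<0$.

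Take an $s_0$-network of gain at least $4/\min\{1,\beta\}$. Attach a copy of the network of slope $-\beta$ to each of its outputs of negative slope. This gives the first network of the claim. Attaching the copies to the outputs of positive slope instead gives the second.
\end{claimproof}

\paragraph{Gates.}
Fix the two networks of Claim \ref{cl:amp}. Each node $v$ of the circuit gets a stream $Z_v$ of width $K$ in sector $s_0$. We read it as $0$ if its value is $0$, as $1$ if its value is $K$, and as $\bot$ otherwise.

For each gate, feed the streams of its inputs, of total value $x$, to a fresh network. Use the network of total slope $\gamma\le-4$ for \NOR, and the one of total slope $\gamma\ge4$ for \PUR. A new hospital $f$ in sector $s_0$ receives all outputs of this network. It next ranks some single doctors who list only $f$. Let $y$ be their number plus the total value received. We choose their number, a constant multiple of $K$, so that
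\[
y=cK+\gamma x+O(R)\quad\text{with a constant } c\ge2.
\]
Hospital $f$ is the source of the streams of the $j\in\{1,2\}$ outputs of the gate. It ranks them last, one whole stream after the other. Its capacity is $T+jK$, where $T=\lfloor(c-2)K\rfloor$ for \NOR\ and $T=\lfloor(c+1)K\rfloor$ for \PUR.

\begin{claim}\label{cl:gates}
If $K/R$ exceeds a suitable constant, then every $R$-clearing vector gives a solution of the circuit.
\end{claim}
\begin{claimproof}
If $y<T-R$, then $D_f\le y+jK<q_f-R$. So $f$ is open, and all outputs of the gate are $0$. If $y>T+jK+R$, then $f$ cannot admit all the doctors counted by $y$. So all outputs are $1$.

For \NOR, two inputs $0$ give $x=0$ and $y\ge cK-O(R)>T+K+R$. An input $1$ gives $x\ge K$ and $y\le(c-4)K+O(R)<T-R$.

For \PUR, input $0$ gives $y\le cK+O(R)<T-R$. Input $1$ gives $y\ge(c+4)K-O(R)>T+2K+R$. For any input, the cutoff of $f$ splits at most one of the two output streams, so at least one output is $0$ or $1$.
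\end{claimproof}

\paragraph{Decoding a near-feasible matching.}
We have built a $\Gamma$-instance. For each hospital $h$, the groups that apply to $h$ apply to at most $\lambda$ hospitals altogether, where $\lambda$ is a constant.

Let $M$ be $r$-stable under capacities $q'$ with $|q'_h-q_h|\le r$, and define $z$ by Lemma \ref{lem:tocutoff} with $b=r$. By parts (a) and (c), at most $\lambda r$ of the groups applying to $h$ have different outcomes in $M$ and $M(z)$. So $D_h(z)$ differs from $|M(h)|$ by at most $k\lambda r$. Together with part (b), this shows that $z$ is $R$-clearing for $R=(k\lambda+2)r$. Choose $K$ to be a sufficiently large constant multiple of $R$. By Claim \ref{cl:gates}, $z$ gives a solution of the circuit.

For a circuit with $\nu$ gates, the instance has $n\le c_0\nu r$ doctors and capacities at most $c_0r$, for a constant $c_0$. The reduction is thus polynomial for every fixed $r$, and also for $r=\max\{2k,\lceil(c_0\nu)^{1/\varepsilon}\rceil\}$. In the latter case $r\ge n^{1-\varepsilon}$. In both cases we may take $\delta=1/c_0$.
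\end{proof}

\subsection{Couples and dual markets}\label{sec:couples}
By Observation \ref{obs}, a stable matching with capacities changed by at most $2$ solves \nf$(\Gamma)$ for $k=2$ and $r=4$. Theorems \ref{thm:alg} and \ref{thm:hard} therefore settle the problem of Nguyen and Vohra on every domain.

\begin{corollary}
Let $\Gamma$ be any domain of single doctors and couples. A stable matching with every capacity changed by at most $2$ can be found in polynomial time if every component of $\Gamma$ is balanced or damped. Otherwise finding one is PPAD-hard.
\end{corollary}

In a \emph{dual market} there are two sectors. Member $j$ of each couple applies only in sector $j$, and each single doctor applies within one sector. In a move of a couple, call the newly admitted member the \emph{mover} and the other member the \emph{partner}.

\begin{corollary}
A dual-market domain falls under Theorem \ref{thm:alg} exactly if one of the following statements holds for all moves of all its couples. Otherwise it falls under Theorem \ref{thm:hard}.
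\begin{enumerate}
\item[(a)] For one fixed $j$, member $j$ never changes position when she is the partner.
\item[(b)] The partner never arrives at a new hospital.
\item[(c)] The partner never leaves a hospital.
\item[(d)] The partner changes position only if the mover was unassigned, and never goes from one hospital to another.
\end{enumerate}
\end{corollary}
\begin{proof}
In a non-zero move, the mover arrives at $h$ and leaves at most one hospital. So $\Delta_h=1$, and all other entries in her sector are non-positive. Statement (a) says that the two sectors are separate components, and each is then balanced.

Otherwise they form one component. It is balanced with equal signs exactly in case (b), and with opposite signs exactly in case (c). As there are arcs in both directions, (\ref{eq:damped}) forces $w_1\le w_2$ and $w_2\le w_1$. With equal weights, (\ref{eq:damped}) allows at most one unit of change outside $h$, which is (d).
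\end{proof}

\subsection{Stable matchings with unchanged capacities}\label{sec:exacthard}
\begin{theorem}\label{thm:exacthard}
Let $\Gamma$ be a one-sector domain of single doctors and couples that is neither balanced nor damped. Then finding a stable matching of a $\Gamma$-instance is PPAD-hard, even on instances that are promised to have one.
\end{theorem}
\begin{proof}
We first build a gadget that can occupy any number of posts between $0$ and $8$.

\begin{claim}\label{cl:free}
There is a $\Gamma$-instance with a stream of width $8$ having the following property. For every $v\in\{0,\dots,8\}$, some cutoff vector gives every hospital excess $0$ and gives the stream value $v$.
\end{claim}
\begin{claimproof}
Take a move $\Delta$ at $h$, from $p$ to $p'$, with $\sum_{g\ne h}|\Delta_g|>\Delta_h$. The newly admitted member is at $h$ in $p'$ but not in $p$, so $\Delta_h\ge0$. If $\Delta_h=2$, then $p'=(h,h)$ and the sum is at most $2$. Hence $\Delta_h\in\{0,1\}$.

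Take eight couples of this type, with upper members, lower members and $i_1,\dots,i_8$ as in the proof of Theorem \ref{thm:hard}. Hospital $h$ ranks $\text{upper}\succ i_1\succ\dots\succ i_8\succ\text{lower}$. Each $g\ne h$ has capacity $16$, and ranks $16$ single doctors between its upper and lower members.

For $J\in\{0,\dots,8\}$, let $h$ admit the upper members and $i_1,\dots,i_J$. Let each $g\ne h$ admit its upper members and all but the last $8d_g(p)+J\Delta_g$ of its single doctors. Then $J$ couples choose $p'$, the others choose $p$, and $E_g=0$. As $J$ varies, $8|\Delta_g|$ consecutive single doctors at $g$ change status. Split them by position modulo $|\Delta_g|$ into $|\Delta_g|$ streams of width $8$. Each has value $J$ if $\Delta_g>0$, and $8-J$ if $\Delta_g<0$.

If $\Delta_h=0$, put $q_h=8d_h(p)$ and use any one of these streams. If $\Delta_h=1$, there are at least two streams. At most one has value $J$, as $p'$ places at most one doctor outside $h$. Let $h$ receive and admit a stream of value $8-J$, put $q_h=8+8d_h(p)$, and use another stream. In both cases $E_h=0$ for all $J$.
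\end{claimproof}

Let $I$ be an instance from Theorem \ref{thm:hard} with $r=4$. Form $I'$ by raising the capacity of each hospital $g$ of $I$ by $4$, and letting $g$ receive the stream of a private copy of the gadget of Claim \ref{cl:free}. This stream is ranked above all other applicants of $g$.

By Lemma \ref{lem:exist}, $I$ has a $4$-clearing vector $z$. Extend it so that each $g$ also admits its new stream. Give this stream value $0$ if $g$ is open, and value $4-E_g(z)$ otherwise. The result is $0$-clearing in $I'$, so $I'$ has a stable matching.

Conversely, any stable matching of $I'$ is $2$-stable. Restrict it to $I$, and give $g$ the capacity $q_g+4-u_g$, where $u_g\le8$ is the number of new doctors assigned to $g$. The values $\rho_g$ of the original applicants do not change. So we obtain a solution of $I$ with allowance $4$.
\end{proof}

Theorems \ref{thm:exact} and \ref{thm:exacthard} together classify exact \hrc\ on all one-sector domains in which no couple lists a pair $(h,h)$.

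\section{Conclusions and open problems}\label{sec:conc}
Near-feasible stable matchings can be computed efficiently when, in each component of the market, a disturbance either keeps a consistent sign or cannot grow. Every other domain can both invert and amplify a signal, and this makes it PPAD-hard. The hard side includes very simple lists, such as a choice between two cities. Worst-case guarantees for such couples must therefore use properties of the market beyond the types of its individual participants.

Two questions are left open. The first is to classify exact \hrc\ on balanced or damped domains that contain pairs $(h,h)$. Both outcomes occur there: the type-b and type-c couples of \cite{CMMT} are tractable, while the full class of sub-responsive and sub-complete couples is NP-hard. The second is whether a change of at most one per hospital can be achieved in polynomial time for all damped couples. In one sector, Corollary \ref{cor:one} leaves out only moves in which a couple gives up posts elsewhere in order to take two posts at one hospital.

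\end{document}
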